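\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{key}[theorem]{Key Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\D}{\mathbb{D}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Proper holomorphic maps]{Proper holomorphic maps between bounded symmetric domains: a one-variable proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bharali and Janardhanan that, in dimension at least two,
every proper holomorphic map between equidimensional bounded symmetric domains is biholomorphic if
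either domain is irreducible. We restrict Bell's transformation formula for the Bergman kernel to
one disc in each domain and compare the poles of two rational functions of one variable. The
argument is the same in every rank, and uses neither the geometry of the boundaries nor the
boundary behaviour of the map.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{S:intro}

This paper gives a short proof of the following theorem of Bharali and Janardhanan
\cite[Theorem~1.1]{BJ}.

\begin{theorem}\label{T:main}
 Let $F:D_1\to D_2$ be a proper holomorphic map between bounded symmetric domains of the same
 complex dimension $n\geq 2$. If at least one of the two domains is irreducible, then $F$ is a
 biholomorphism.
\end{theorem}

For self-maps of the Euclidean ball this is Alexander's theorem \cite{Alexander}, an elementary
proof of which appears in \cite[Chapter~15]{Rudin}. Cases of higher rank were settled by Henkin and
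Novikov \cite{HN}, by Tsai \cite{Tsai}, and by Tu \cite{Tu}, who treated all irreducible $D_1$ of
rank at least two. Tsai's rigidity theorem has since been given a simpler proof by Ng \cite{Ng},
and extended to certain reducible domains by Chan \cite{Chan}. These last arguments need rank at
least two, and they start from the work of Mok and Tsai \cite{MT} on boundary values and
characteristic symmetric subspaces. Seo \cite{Seo} has classified the proper holomorphic maps
between equidimensional reducible bounded symmetric domains.
\smallskip

The proof in \cite{BJ} handles all ranks together. It extends $F$ across the boundary by a theorem
of Bell \cite{BellCirc}, rescales at a point of the Bergman--Shilov boundary, controls the
rescaling automorphisms by studying the Levi form of the dense boundary stratum, and concludes with
Vigu\'e's Schwarz lemma. The proof given here differs in three respects.
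\begin{itemize}
 \item[$a)$] None of those four steps is needed. We use no boundary values, no normal families and
 no Schwarz lemma.
 \item[$b)$] No rigidity theorem is quoted; Alexander's theorem comes out as a special case. Apart
 from the fact that $F$ is a finite branched covering, all we use about proper maps is Bell's
 transformation formula \cite{BellKer}. This holds for arbitrary bounded domains, and we include
 its short proof.
 \item[$c)$] Symmetry enters only through homogeneity, simple connectivity, and the fact that along
 suitable discs the Bergman kernel is a multiple of $(1-\alpha\zt)^{-p}$. The hypotheses of
 irreducibility and $n\geq 2$ serve only to ensure that $p\geq 3$.
\end{itemize}

The new ingredient is the following statement about functions on the open unit disc $\D$.

\begin{key}\label{L:key}
 Let $p$ and $q$ be positive integers with $\max(p,q)\geq 3$. Let $u$ and $f$ be holomorphic on
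 $\D$, with $u\not\equiv 0$ and $f$ non-constant. Suppose there is an $\eps>0$ such that, for each
 $t\in\C$ with $|t|<\eps$, the function
 \[
  R_t(\zt):=\frac{u(\zt)}{(1-tf(\zt))^{q}}
 \]
 is a finite linear combination of the functions $(1-\alpha\zt)^{-p}$, $\alpha\in\C$. Then $u$ has
 no zeros in $\D$.
\end{key}

Theorem~\ref{T:main} is deduced from it as follows.
\begin{itemize}
 \item If $F$ has a critical point, we choose one of the discs mentioned in $(c)$ that meets the
 critical set without lying in it.
 \item We let $u$ be the Jacobian determinant of $F$ along this disc, and $f$ a suitable linear
 coordinate of $F$ along it. Bell's formula then becomes the hypothesis of the Key Lemma, and we
 have a contradiction.
 \item Hence $F$ is an unbranched covering of a simply connected domain.
\end{itemize}

Several of the ideas involved have a history. Deducing the rationality of a proper map from the
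form of the Bergman kernel is due to Bell \cite{BellRat}; this is the closest precedent for our
method that we know of. The polar sets of the kernel are Segre varieties, whose use in mapping
problems goes back to Webster \cite{Webster}; see \cite{Xiao} for a recent application to
isometries of symmetric domains. Our discs are the minimal discs used in \cite{MT, Tsai, Ng}. The
last lines of the proof of the Key Lemma are a form of the classical link between the Schwarzian
derivative and second-order linear equations. We are not aware of an earlier appearance of the Key
Lemma, or of this way of proving Theorem~\ref{T:main}.
\smallskip

Section~\ref{S:primer} lists the textbook facts on Jordan triple systems that we need, and
Section~\ref{S:kernel} derives from them the known formula for the Bergman kernel along a minimal
disc. A reader who knows that formula may go directly to Section~\ref{S:essn}, which contains
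Bell's formula and the proof of the Key Lemma. Theorem~\ref{T:main} is proved in
Section~\ref{S:proof}.
\medskip

\section{A brief primer on Jordan triple systems}\label{S:primer}

Our reference for this section is Loos \cite{Loos}. A bounded symmetric domain is homogeneous, and
is biholomorphic to a bounded convex balanced domain $D\subset V:=\Cn$, its \emph{Harish-Chandra
realization}. Associated with $D$ is a Jordan triple product $\{x,y,z\}$ on $V$, which is symmetric
and $\C$-bilinear in $(x,z)$ and conjugate-linear in $y$. Write
\[
 Q(x)y:=\tfrac12\{x,y,x\}, \qquad B(x,y)z:=z-\{x,y,z\}+Q(x)Q(y)z .
\]
A vector $e$ is a \emph{tripotent} if $Q(e)e=e$. Its \emph{Peirce spaces} are
\[
 V_j=V_j(e):=\{z\in V:\{e,e,z\}=jz\}, \quad j\in\mathbb{Z}.
\]
A non-zero tripotent $e$ is \emph{minimal} if $V_2(e)=\C e$.

\begin{result}[\cite{Loos}, Chapters 2--5]\label{R:jordan}
 With $D$ as above, the following hold.
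 \begin{itemize}
  \item[$i)$] The Bergman kernel of $D$ is $K_D(z,w)=\vol(D)^{-1}\det B(z,w)^{-1}$.
  \item[$ii)$] {\rm (Peirce decomposition)} For each tripotent, $V=V_0\oplus V_1\oplus V_2$, and
  \[
   \{V_i,V_j,V_k\}\subset V_{i-j+k}, \qquad \{V_0,V_2,V\}=\{V_2,V_0,V\}=0 .
  \]
  \item[$iii)$] {\rm (Spectral decomposition)} Each $v\neq 0$ can be written as
  $\lambda_1e_1+\dots+\lambda_re_r$, where the $\lambda_j$ are positive and the $e_j$ are minimal
  tripotents with $e_k\in V_0(e_j)$ for $k\neq j$. Moreover, $v\in D$ if and only if every
  $\lambda_j$ is less than $1$.
  \item[$iv)$] If $D$ is irreducible, then $V$ is not the direct sum of two non-zero triple
  systems.
 \end{itemize}
\end{result}
\medskip

\section{The Bergman kernel along a minimal disc}\label{S:kernel}

Let $D$ be as in Section~\ref{S:primer} and let $e$ be a minimal tripotent. Define a linear
functional $\ell_e$ by letting $\ell_e(w)e$ be the component of $w$ in $V_2(e)$, and put
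\[
 p_e:=2+\dim V_1(e).
\]
The next lemma is well known. It is the only place where the triple product is used.

\begin{lemma}\label{L:disc}
 Let $D\subset\Cn$ be a bounded symmetric domain in its Harish-Chandra realization.
 \begin{itemize}
  \item[$a)$] The minimal tripotents span $\Cn$, and for each $v\neq 0$ there is a minimal
  tripotent $e$ with $\ell_e(v)\neq 0$.
  \item[$b)$] For each minimal tripotent $e$, the disc $\D e$ lies in $D$, and
  \[
   K_D(\zt e,w)=\vol(D)^{-1}\big(1-\zt\,\overline{\ell_e(w)}\big)^{-p_e}
   \quad \forall \zt\in\D,\ \forall w\in D.
  \]
  \item[$c)$] If $D$ is irreducible and $n\geq 2$, then $p_e\geq 3$ for each minimal tripotent $e$.
 \end{itemize}
\end{lemma}

\begin{proof}
Part $(a)$ and the inclusion $\D e\subset D$ follow from Result~\ref{R:jordan}-$(iii)$, in which
$\ell_{e_1}(v)=\lambda_1$.

To prove the formula in $(b)$, write $w=w_0+w_1+w_2$ with $w_j\in V_j(e)$, and put
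$s:=\zt\,\overline{\ell_e(w)}$. For $z\in V_k$ we have
\[
 \{e,w_i,z\}\in V_{k+(2-i)}, \qquad Q(e)\{w_i,z,w_j\}\in V_{k+(2-i)+(2-j)} .
\]
Thus every term of $B(\zt e,w)z$ that involves $w_0$ or $w_1$ lies in some $V_l$ with $l>k$. So
$B(\zt e,w)$ is block triangular, and its diagonal block on $V_k$ is
\[
 z\longmapsto B(\zt e,w_2)z=z-ksz+s^2Q(e)^2z .
\]
The operator $Q(e)^2$ is the identity on $V_2=\C e$. It vanishes on $V_0$ and $V_1$, because
$Q(e)V_k\subset V_{4-k}$. Hence the block on $V_k$ is multiplication by $(1-s)^k$, and
$\det B(\zt e,w)=(1-s)^{p_e}$. Now apply Result~\ref{R:jordan}-$(i)$.

Finally, if $p_e=2$, then $V=V_2\oplus V_0$, and by Result~\ref{R:jordan}-$(ii)$ this is a direct
sum of triple systems. Both summands are non-zero if $n\geq 2$, so $(c)$ follows from
Result~\ref{R:jordan}-$(iv)$.
\end{proof}

\begin{remark}
 For the Euclidean ball, the lemma can be read off from the formula
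 $K_D(z,w)=\vol(D)^{-1}(1-\langle z,w\rangle)^{-n-1}$. Here $e$ is any unit vector,
 $\ell_e(w)=\langle w,e\rangle$ and $p_e=n+1$.
\end{remark}
\medskip

\section{Bell's formula and the Key Lemma}\label{S:essn}

In the next two results, $F:D_1\to D_2$ is a proper holomorphic map between \emph{arbitrary}
bounded domains in $\Cn$. We write
\[
 J:=\det F', \qquad Z:=J^{-1}\{0\}, \qquad E:=F(Z).
\]

\begin{result}[\cite{Rudin}, Section~15.1]\label{R:cover}
 The map $F$ is surjective and has finite fibres. The set $E$ is a closed, nowhere dense analytic
 subset of $D_2$, and $F:D_1\setminus F^{-1}(E)\to D_2\setminus E$ is a covering map with a finite
 number $m$ of sheets.
\end{result}

\begin{result}[Bell, \cite{BellKer}]\label{R:bell}
 For all $z\in D_1$ and $w\in D_2\setminus E$,
 \begin{equation}\label{E:bell}
  J(z)\,K_{D_2}(F(z),w)=\sum_{a\in F^{-1}\{w\}}\frac{K_{D_1}(z,a)}{\overline{J(a)}} .
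 \end{equation}
\end{result}

\begin{proof}
We recall the standard argument. Let $A^2$ denote the Bergman space. For $g\in A^2(D_2)$ and
$h\in A^2(D_1)$, put
\[
 Sg:=J\cdot(g\circ F), \qquad Th(w):=\sum_{a\in F^{-1}\{w\}}\frac{h(a)}{J(a)}
 \quad (w\in D_2\setminus E).
\]
The sets $E$ and $F^{-1}(E)$ have measure zero. A change of variables and the Cauchy--Schwarz
inequality therefore give
\[
 \|Sg\|^2=m\|g\|^2, \qquad \|Th\|^2\leq m\|h\|^2, \qquad
 \langle Sg,h\rangle=\langle g,Th\rangle .
\]
Square-integrable holomorphic functions extend across nowhere dense analytic sets, so
$Th\in A^2(D_2)$. Take $g=K_{D_2}(\cdot,w)$ and $h=K_{D_1}(\cdot,z)$. By the reproducing property
the last identity becomes $Sg(z)=\overline{Th(w)}$, which is \eqref{E:bell}.
\end{proof}

We turn to the Key Lemma, whose proof is independent of everything above.

\begin{proof}[The proof of the Key Lemma]
Each $R_t$, $|t|<\eps$, is a non-zero rational function. Hence $u=R_0$ and $(1-tf)^q=R_0/R_t$ are
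rational. Expanding $(1-tf)^q$ for $q+1$ distinct values of $t$ and inverting a Vandermonde matrix,
we see that $f$ is rational too. From now on we regard $u$, $f$ and $R_t$ as rational functions on
$\C$; the identities between them persist.

A non-constant rational function is unbounded. So there is an open disc $U\subset\C$ on which $u$
and $f$ are holomorphic, $uf'$ has no zeros, and $|f|>1/\eps$. Choose a holomorphic function $y$ on
$U$ with $uy^p=1$.

Fix $x\in U$ and take $t=1/f(x)$, so that $|t|<\eps$. Each function $(1-\alpha\zt)^{-p}$ is either
holomorphic at $x$ or a constant multiple of $(\zt-x)^{-p}$. Consequently there is a $c\in\C$ with
\begin{equation}\label{E:pole}
 \frac{u(\zt)}{(f(\zt)-f(x))^{q}}=(-t)^qR_t(\zt)=\frac{c}{(\zt-x)^{p}}+O(1)
 \quad\text{as } \zt\to x .
\end{equation}
The left-hand side has a pole of order exactly $q$ at $x$. Therefore $c\neq 0$ and $p=q\geq 3$.

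The function
\[
 \phi(\zt):=y(\zt)\,\frac{f(\zt)-f(x)}{\zt-x}
\]
is holomorphic and non-zero near $x$. Multiplying \eqref{E:pole} by $(\zt-x)^p$ and using
$p\geq 3$, we get $\phi(\zt)^{-p}=c+O(|\zt-x|^3)$. Hence $\phi(\zt)=\phi(x)+O(|\zt-x|^3)$, that is,
\[
 y(\zt)f(\zt)-f(x)y(\zt)=\phi(x)(\zt-x)+O(|\zt-x|^4).
\]
So the second and third $\zt$-derivatives of the left-hand side vanish at $\zt=x$. As $x\in U$ was
arbitrary,
\[
 (yf)''=fy'' \quad\text{and}\quad (yf)'''=fy''' \quad\text{on } U .
\]
Differentiating the first equation and subtracting the second gives $f'y''=0$. Thus
$y(\zt)=\beta+\gamma\zt$ for some constants $\beta$ and $\gamma$. The identity
$u(\zt)(\beta+\gamma\zt)^p=1$ between rational functions holds on $U$, hence everywhere, and so $u$
has no zeros.
\end{proof}
\medskip

\section{The proof of Theorem~\ref{T:main}}\label{S:proof}

We may take $D_1$ and $D_2$ to be Harish-Chandra realizations. Let $J$, $Z$ and $E$ be as in
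Section~\ref{S:essn}. It suffices to show that $Z=\varnothing$. Indeed, by Result~\ref{R:cover},
$F$ is then a locally biholomorphic covering of the convex domain $D_2$ by the connected set $D_1$,
and hence a biholomorphism.

Suppose that $Z\neq\varnothing$. By Result~\ref{R:cover}, $E\neq D_2$ and $J\not\equiv 0$, so $Z$
is a complex hypersurface. Both domains are homogeneous. After composing $F$ with an automorphism
on each side, we may therefore assume that
\[
 0 \text{ is a smooth point of } Z \qquad\text{and}\qquad 0\notin E .
\]

By Lemma~\ref{L:disc}-$(a)$, some minimal tripotent $e$ for $D_1$ lies outside the hyperplane
tangent to $Z$ at $0$. The disc $\D e$ is then not contained in $Z$, so the function
\[
 u(\zt):=J(\zt e), \quad \zt\in\D,
\]
satisfies $u(0)=0$ and $u\not\equiv 0$. As $F$ has finite fibres, there is a $\zt_1\in\D$ with
$F(\zt_1e)-F(0)\neq 0$. Applying Lemma~\ref{L:disc}-$(a)$ to this vector, we obtain a minimal
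tripotent $b$ for $D_2$ such that
\[
 f(\zt):=\ell_b(F(\zt e)), \quad \zt\in\D,
\]
is non-constant. Put $p:=p_e$ and $q:=p_b$. Since $n\geq 2$ and one of the domains is irreducible,
Lemma~\ref{L:disc}-$(c)$ gives $\max(p,q)\geq 3$.

As $E$ is closed, there is an $\eps\in(0,1)$ such that $\bar{t}b\in D_2\setminus E$ whenever
$|t|<\eps$. Set $z=\zt e$ and $w=\bar{t}b$ in \eqref{E:bell}. Evaluate both sides by
Lemma~\ref{L:disc}-$(b)$, using $K_{D_2}(F(z),w)=\overline{K_{D_2}(w,F(z))}$ on the left. This
gives
\[
 \frac{u(\zt)}{(1-tf(\zt))^{q}}
 =\frac{\vol(D_2)}{\vol(D_1)}\sum_{a\in F^{-1}\{\bar{t}b\}}
 \frac{1}{\overline{J(a)}}\,\big(1-\overline{\ell_e(a)}\,\zt\big)^{-p}
 \quad \forall\zt\in\D,\ |t|<\eps .
\]
By the Key Lemma, $u$ has no zeros. This contradicts $u(0)=0$, and the theorem is proved. \qed

\begin{remark}
 The proof of Lemma~\ref{L:disc}-$(c)$ shows that $p_e=2$ only if $\D e$ splits off as a factor of
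 the domain. The argument above thus applies unchanged whenever one of the two domains has no factor
 biholomorphic to $\D$; compare the classification in \cite{Seo}. The Key Lemma is false for
 $p=q=2$: by \eqref{E:bell}, a counterexample is $u=f'$, where $f$ is a finite Blaschke product of
 degree at least two with simple zeros.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alexander}
H. Alexander, \emph{Proper holomorphic mappings in $\mathbb{C}^n$}, Indiana Univ. Math. J.
\textbf{26} (1977), 137--146.

\bibitem{BellKer}
S.R. Bell, \emph{The Bergman kernel function and proper holomorphic mappings}, Trans. Amer. Math.
Soc. \textbf{270} (1982), 685--691.

\bibitem{BellCirc}
S.R. Bell, \emph{Proper holomorphic mappings between circular domains}, Comment. Math. Helv.
\textbf{57} (1982), 532--538.

\bibitem{BellRat}
S.R. Bell, \emph{Proper holomorphic mappings that must be rational}, Trans. Amer. Math. Soc.
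\textbf{284} (1984), 425--429.

\bibitem{BJ}
G. Bharali and J. Janardhanan, \emph{Proper holomorphic maps between bounded symmetric domains
revisited}, Pacific J. Math. \textbf{271} (2014), 1--24; arXiv:1302.2406.

\bibitem{Chan}
S.T. Chan, \emph{On proper holomorphic maps between bounded symmetric domains}, arXiv:1904.04477.

\bibitem{HN}
G.M. Henkin and R. Novikov, \emph{Proper mappings of classical domains}, in: Linear and Complex
Analysis Problem Book, Lecture Notes in Math. \textbf{1043}, Springer, 1984, 625--627.

\bibitem{Loos}
O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, lecture notes, University of
California, Irvine, 1977.

\bibitem{MT}
N. Mok and I-H. Tsai, \emph{Rigidity of convex realizations of irreducible bounded symmetric
domains of rank $\geq 2$}, J. Reine Angew. Math. \textbf{431} (1992), 91--122.

\bibitem{Ng}
S.-C. Ng, \emph{On proper holomorphic mappings among irreducible bounded symmetric domains of rank
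at least $2$}, Proc. Amer. Math. Soc. \textbf{143} (2015), 219--225.

\bibitem{Rudin}
W. Rudin, \emph{Function Theory in the Unit Ball of $\mathbb{C}^n$}, Springer, 1980.

\bibitem{Seo}
A. Seo, \emph{Remark on proper holomorphic maps between reducible bounded symmetric domains},
Taiwanese J. Math. \textbf{22} (2018), 325--337.

\bibitem{Tsai}
I-H. Tsai, \emph{Rigidity of proper holomorphic maps between symmetric domains}, J. Differential
Geom. \textbf{37} (1993), 123--160.

\bibitem{Tu}
Z.-H. Tu, \emph{Rigidity of proper holomorphic mappings between equidimensional bounded symmetric
domains}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1035--1042.

\bibitem{Webster}
S.M. Webster, \emph{On the mapping problem for algebraic real hypersurfaces}, Invent. Math.
\textbf{43} (1977), 53--68.

\bibitem{Xiao}
M. Xiao, \emph{Componentwise rigidity of holomorphic isometric maps between bounded symmetric
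domains with negative conformal factors}, arXiv:2609.24013.

\end{thebibliography}

\end{document}
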